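\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{A note on global generation of stable sheaves on abelian surfaces}
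\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a complex abelian surface and $H$ an ample divisor on $X$.
The $H$-stable sheaves of rank $r>0$, first Chern class $\xi$ and Euler
characteristic $a$ form a smooth moduli space.
Two basic problems about its general member $E$ are to compute the cohomology
of $E$ and to decide whether $E$ is globally generated (see the survey \cite{CHN}).
The first was solved by Coskun, Nuer and Yoshioka \cite{CNY}.
The second has been solved on the projective plane \cite{BGJ} and on Hirzebruch
surfaces \cite{CH}.
On $X$ it is classical for line bundles \cite[Ch.~10]{BL}.
For semi-homogeneous bundles on a surface of Picard number one, it is governed by
the basepoint-freeness threshold, which was computed by Rojas \cite{Ro} and
Ito \cite{I}.
For other stable sheaves the results known to us are sufficient conditions, such
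as those of \cite{PP}, \cite{KM} and \cite{Op}.

In this note we solve the second problem for all $X$, $H$ and $(r,\xi,a)$
(Theorem \ref{thm:main}).
The general sheaf is globally generated if and only if $(\xi,H)>0$ and
$a\geq r+2$, apart from two kinds of exceptions, both described numerically.
In the first, $E$ maps to a simple semi-homogeneous sheaf $G$ with support of
positive dimension and $\chi(G)\leq \rk G+1$.
The second is the series
\begin{equation}\label{eq:series}
(r,\xi,a)=(ks-1,\;k\eta,\;ks+1),\qquad k\geq 2,\quad \eta\in\NS(X),\quad
(\eta^2)=2s^2 .
\end{equation}
If $X$ has Picard number one, the first kind is read off from finitely many
solutions of a Pell equation (Corollary \ref{cor:rank1}).

Section \ref{sect:counter} shows that these conditions are necessary and gives
examples. Section \ref{sect:gg} shows that they are sufficient.
If $E$ is not generated at a point $x$, there is a non-zero morphism from $E$ to
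a shift of the derived dual of $I_x$. We move a Bridgeland stability condition
towards the plane spanned by the Mukai vectors of these two objects.
We then show that the stable factors of the cone have too few moduli to account
for the symplectic form on the moduli space of $E$.

Several of the tools are borrowed. Turning a cohomology class into an extension
and estimating its destabilizing factors is the method of Reider \cite{Re}, used
in higher rank on abelian surfaces in \cite[sect.~4, 5]{Y2}.
The decompositions of a general sheaf in \ref{subsect:wall} go back to Mukai and
are studied in \cite{Y3}, \cite{YY} and \cite{MYY}; we include a short proof of
the form we need. Bounding dimensions by the rank of an additive two-form is an
idea of Mumford, applied to moduli of sheaves in \cite{OG}.

\section{Preliminaries}\label{sect:pre}

We write Mukai vectors as $v(E)=\ch(E)=r+\xi+a\varrho_X$, where $\varrho_X$ is
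the class of a point. The pairing
\begin{equation}
\la r+\xi+a\varrho_X,\;s+\eta+b\varrho_X\ra=(\xi,\eta)-rb-sa
\end{equation}
is even and has signature $(2,\rho(X))$. We write $\la v^2\ra=\la v,v\ra$ and
$\la E,G\ra=\la v(E),v(G)\ra=-\chi(E,G)$.
A \emph{translate} of $E\in\bD(X)$ is an object $t_x^*E\otimes P$ with $x\in X$
and $P\in\widehat X=\Pic^0(X)$. Stability of sheaves means Gieseker stability.

We set $F_x:=\mathbf{R}\mathcal{H}om(I_x,\cO_X)[1]$ and
$u:=v(F_x)=-1+\varrho_X$. Then $\la u^2\ra=2$ and
$\la u,\,r+\xi+a\varrho_X\ra=a-r$. There is a non-split triangle
\begin{equation}\label{eq:F}
\cO_X[1]\to F_x\to\C_x\to\cO_X[2].
\end{equation}
For a sheaf $E$ it gives an exact sequence
\begin{equation}
0\to H^1(E)^\vee\to\Hom(E,F_x)\to\Hom(E,\C_x)\to H^0(E)^\vee .
\end{equation}
We identify $(x,P)\in X\times\widehat X$ with $F_x\otimes P$, and consider the
closed subset
\begin{equation}
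W(E):=\{F\in X\times\widehat X\mid \Hom(E,F)\neq0\}.
\end{equation}
Thus $(x,P)\in W(E)$ if and only if $H^1(E\otimes P^\vee)\neq 0$ or
$E\otimes P^\vee$ is not generated at $x$. Note that $W(\C_z)=\emptyset$.

\begin{defn}
A sheaf $E$ is \emph{good} if $E\otimes P$ is globally generated for general
$P\in\widehat X$.
\end{defn}

If $E$ is not good, then $W(E)$ dominates $\widehat X$, so $\dim W(E)\geq 2$.

\subsection{Semi-homogeneous sheaves}\label{subsect:sh}
We recall some facts from \cite{Mu1}, \cite{Or}, \cite{BM} and \cite{MYY}.
A \emph{point sheaf} is a simple sheaf with isotropic Mukai vector, and a
\emph{point object} is a shift of one.
A point sheaf is a $\mu$-stable semi-homogeneous bundle, a stable bundle on an
elliptic curve in $X$, or some $\C_x$.
Up to sign, the Mukai vectors of point sheaves are exactly the primitive
isotropic vectors, and point sheaves with the same vector are translates of each
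other. We denote by $\cI$ the set of vectors of point sheaves other than $\C_x$.
These are the primitive isotropic $s+\eta+b\varrho_X$ with $s>0$, or with $s=0$
and $(\eta,H)>0$.

For a point object $G$ there is a Fourier-Mukai equivalence
$\Phi_G:\bD(X)\to\bD(Y,\alpha)$ to a twisted abelian surface which identifies the
translates of $G$ with the sheaves $\C_y$.
We can take $\alpha$ trivial if some Mukai vector has pairing $1$ with $v(G)$.
Equivalences between abelian surfaces preserve point objects and translates.

A semi-homogeneous point sheaf of positive rank becomes a sum of copies of a line
bundle after an isogeny. Together with the theory of bundles on elliptic curves,
this gives the following for a point sheaf $G$ with
$v(G)=s+\eta+b\varrho_X\in\cI$.
\begin{enumerate}
\item For general $P$, the sheaf $G\otimes P$ has at most one non-zero cohomology
group. If $H^0(G)\ne0$, then $\eta$ is nef.
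\item If $\eta$ is nef and $b>0$, then every $G\otimes P$ has no higher
cohomology and is isomorphic to some $t_x^*G$.
\end{enumerate}
Hence a point sheaf $G$ is good if and only if $W(G)=\emptyset$.

We call a point sheaf $N$ \emph{negative} if $\rk N>0$ and $-c_1(N)$ is nef.
Then $\chi(N)\geq0$, and $H^1(N\otimes P)=0$ for general $P$.
A point sheaf with a non-zero map to a negative one is negative.
We have $\Ext^1(G,N)=0$ for every good point sheaf $G$.
For any sheaf $G$ with $v(G)=s+\eta+b\varrho_X$,
\begin{equation}\label{eq:chi}
\chi(N,G)=b\rk N+s\chi(N)-(c_1(N),\eta),
\end{equation}
and all three terms are non-negative if $\eta$ is nef and $b\geq0$.

\begin{lem}\label{lem:FM}
Let $E\neq0$ be an object and $G$ a point object. Assume that $\Hom(E,G'[i])=0$
for all translates $G'$ of $G$ and all $i\neq1$. Then $\la E,G\ra\geq1$. If
$\la E,E\ra\neq0$, then $\la E,G\ra\geq2$.
\end{lem}

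\begin{proof}
The object $V=\Phi_G(E)[-1]$ is a non-zero twisted vector bundle of rank
$\la E,G\ra$. If the rank is $1$, then $\chi(V,V)=\chi(\cO_Y)=0$.
\end{proof}

\subsection{Stability conditions}
We use the following facts from \cite[sect.~9, 14, 15]{Br}, \cite{HMS} and
\cite{MYY}. The space $\Stab(X)$ of numerical stability conditions with the
support property is connected. It is a covering of the set of central charges
$Z=\la g,\cdot\,\ra+\sqrt{-1}\la h,\cdot\,\ra$, where $(g,h)$ is a positively
oriented basis of a positive definite plane. In particular $Z(v)\neq0$ for every
real $v\ne0$ with $\la v^2\ra\geq0$. We write $\phi=\phi_\sigma$ for the phase.

A $\sigma$-stable object has $\la v^2\ra\geq0$, with equality only for point
objects. Point objects are stable for all $\sigma$. Passing to a translate
preserves stability and phases. Two stable objects of the same phase have their
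vectors in the closed positive cone of a hyperplane of signature $(1,\rho(X))$.
Their pairing is therefore non-negative, and it vanishes only if the two vectors
are isotropic and equal.

For $\beta\in\NS(X)_{\mathbb R}$ and $t>0$ we have the stability condition
$\sigma_{\beta,tH}$ with $Z=\la e^{\beta+\sqrt{-1}tH},\cdot\,\ra$.
Its heart is generated by torsion sheaves, $\mu$-stable sheaves of slope
$>(\beta,H)$, and shifts $V[1]$ of $\mu$-stable sheaves of slope $\leq(\beta,H)$.
Its stable objects of phase $1$ are the $\C_x$ and the $V[1]$ with $V$ a
$\mu$-stable bundle of slope $(\beta,H)$.
A (semi-)stable torsion free sheaf is $\sigma_{-mH,tH}$-(semi-)stable for
$t\gg m\gg0$, and the phases of such sheaves are then ordered as their reduced
Hilbert polynomials.

\begin{cor}\label{cor:FM}
Let $E$ be $\sigma$-stable with $\la E,E\ra>0$, and let $G$ be a point object with
$\la E,G\ra\leq1$. Then $\phi(G)\neq\phi(E)$.
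If $0<\phi(G)-\phi(E)<1$, then $\Hom(E,G')\neq0$ for some translate $G'$.
If $0<\phi(E)-\phi(G)<1$, then $\Hom(G',E)\neq0$ for some translate $G'$.
\end{cor}

\begin{proof}
Otherwise stability and Serre duality give the hypothesis of Lemma \ref{lem:FM}.
\end{proof}

\subsection{The two-form}
From now on we fix $v=r+\xi+a\varrho_X$ with $r>0$, and an irreducible component
$M$ of the moduli space of $H$-stable sheaves with vector $v$. We set
$\la v^2\ra=2n$, so that $\dim M=2n+2$.
Choose a countable algebraically closed field $K\subset\C$ over which $X$, $H$ and
$M$ are defined. We call $E\in M$ \emph{generic} if it lies over the generic point
of the $K$-variety $M$.
Global generation is a constructible condition, and a very general twist
$E\otimes P$ of a generic sheaf is generic.
So the general member of $M$ is globally generated if and only if a generic
member is good.

Any $A\in\bD(X)$ comes from a perfect complex $\mathcal A$ on $S\times X_K$, where
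$S$ is a smooth affine $K$-variety with $K(S)\subset\C$.
Take the component of $\ch_2(\mathcal A)$ in
$H^0(\Omega^2_S)\otimes H^2(\cO_{X_K})$. After fixing a basis of
$H^2(\cO_{X_K})$, we get an element
\begin{equation}
\omega(A)\in\Omega^2_{\C/K},
\end{equation}
which is additive on exact triangles.
Up to a universal non-zero constant, it is the pull-back of the trace pairing on
$\Ext^1(A,A)$ by the Kodaira-Spencer map \cite[Ch.~10]{HL}.
Hence its rank as an alternating form satisfies
\begin{equation}\label{eq:rank}
\rk\omega(A)\leq\dim\Ext^1(A,A)=\la A,A\ra+2\qquad\text{if $A$ is $\sigma$-stable.}
\end{equation}
The trace pairing is a symplectic form on $M$, and also on $X\times\widehat X$
regarded as the moduli space of the objects $F_x\otimes P$ \cite{Mu2}.
So $\rk\omega(E)=2n+2$ for generic $E\in M$, and $\rk\omega(F)=4$ for generic
$F\in X\times\widehat X$.

\begin{lem}\label{lem:rank}
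Let $A$ be $\sigma$-semi-stable with $\la A,A\ra>0$, and let $v_1,\dots,v_l$ be the
vectors of its Jordan-H\"older factors. Then $\rk\omega(A)\leq\la A,A\ra+2$.
If equality holds and $l\geq2$, then after renumbering $v_2=\dots=v_l$ is
isotropic, $\la v_1,v_2\ra=1$, and the factors are pairwise non-isomorphic.
\end{lem}

\begin{proof}
Join $i$ and $j$ by an edge if $\la v_i,v_j\ra>0$. Two vertices are not joined
exactly when their vectors are isotropic and equal. So the graph is complete
multipartite, and it is connected because $\la A,A\ra>0$. By \eqref{eq:rank},
\[
\rk\omega(A)\leq\sum_i(\la v_i^2\ra+2)
=\la A,A\ra+2l-2\sum_{i<j}\la v_i,v_j\ra\leq\la A,A\ra+2 .
\]
In the case of equality no factor is repeated, and the graph is a tree all of
whose edges have pairing $1$. A complete multipartite tree is a star, which gives
the claim for $l\geq3$. For $l=2$ we use
$\la v_1^2\ra\la v_2^2\ra\leq\la v_1,v_2\ra^2=1$.
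\end{proof}

\subsection{Wall triangles}\label{subsect:wall}
In this subsection $E$ is either a generic member of $M$ with $n>0$, or one of the
objects $F_x\otimes P$. In the second case $n$ is to be read as $1$.

\begin{defn}
A \emph{wall triangle} for $E$ is an exact triangle
\[
A=\bigoplus_iA_i\to E\to B=\bigoplus_jB_j\to A[1]
\]
with the following properties. The $A_i$ are pairwise non-isomorphic translates of
a point object, and so are the $B_j$. One of the two sums has $n$ terms and the
other has one term. Finally, $\la A_i,B_j\ra=1$ and $\phi(A)=\phi(B)$ for some
$\sigma$.
\end{defn}

Since $E$ is simple, all the components $A_i\to E$, $E\to B_j$ and
$B_j\to A_i[1]$ are non-zero, and $\Hom(E,A_i)=\Hom(B_j,E)=0$.
Positive combinations of $v(A)$ and $v(B)$ have positive square, so $Z(A)$ and
$Z(B)$ never point in opposite directions. Hence $|\phi(A)-\phi(B)|<1$ on all of
$\Stab(X)$.

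\begin{prop}[cf.\ {\cite[sect.~5.3]{MYY}}]\label{prop:wall}
\begin{enumerate}
\item If a wall triangle has $\phi(A)=\phi(B)$ at $\sigma$, then $E$ is stable at
all nearby points where $\phi(A)<\phi(B)$.
\item If $E$ is not $\sigma$-stable, then it has a wall triangle with
$\phi_\sigma(A)\geq\phi_\sigma(B)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Near $\sigma$ it suffices to test the proper subobjects $E'\subset E$ in the
category of $\sigma$-semi-stable objects of the same phase.
One of $A$, $B$ is stable, and $\Hom(E,A_i)=\Hom(B_j,E)=0$. So either
$E'\subset A$ or $A\subset E'$. In neither case does $E'$ destabilize $E$.

(2) The object $E$ is stable for some $\sigma'$. For $F_x\otimes P$ this follows
from (1) and \eqref{eq:F}.
Suppose first that $E$ is $\sigma$-semi-stable. Replacing $F_x\otimes P$ by a
translate, we may assume in both cases that $\rk\omega(E)=2n+2$.
Then Lemma \ref{lem:rank} describes the factors of $E$.
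By Corollary \ref{cor:FM}, $v_1$ is isotropic too, so $l-1=n$.
There are no non-trivial extensions between the factors with vector $v_2$.
They all have the same $\sigma'$-phase, so it cannot happen that one of them is a
subobject of $E$ and another a quotient. This gives a wall triangle.

Suppose now that $E$ is not $\sigma$-semi-stable. Follow a path from $\sigma$ to
$\sigma'$ up to the first point where $E$ is semi-stable. There $E$ is not stable,
so it has a wall triangle. At all earlier points $\phi(A)\neq\phi(B)$, and by (1)
we must have $\phi(A)>\phi(B)$.
\end{proof}

In particular the Harder-Narasimhan phases of $E$ always lie in an interval of
length $<1$. We define $\phi_\sigma(E)$ for every $\sigma$ as the phase of $Z(E)$ in
this interval. It is continuous in $\sigma$.

\begin{lem}\label{lem:factor}
Let $G$ be a point object with $\la E,G\ra>0$ and $|\phi(E)-\phi(G)|<1$ for some
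stability condition. Assume that $\Hom(E,G)\ne0$ or $\Hom(G,E)\ne0$.
Then there are a wall triangle for $E$ and $\sigma\in\Stab(X)$ with
\[
\phi_\sigma(A)\geq\phi_\sigma(G)\geq\phi_\sigma(B).
\]
Every map $E\to G$ factors through $B$, and every map $G\to E$ factors through $A$.
\end{lem}

\begin{proof}
As above, $Z(E)$ and $Z(G)$ never point in opposite directions, so
$|\phi(E)-\phi(G)|<1$ everywhere.
The vectors $v(E)$ and $v(G)$ span a plane of signature $(1,1)$.
Take a positive vector $h$ orthogonal to it, and $\sigma$ with
$Z=\la v(E)+v(G),\cdot\,\ra\pm\sqrt{-1}\la h,\cdot\,\ra$.
Then $\phi(E)=\phi(G)$, so $E$ is not $\sigma$-stable, and
Proposition \ref{prop:wall} applies.
A non-zero composition $A_i\to E\to G$ or $G\to E\to B_j$ would be an isomorphism,
and $G$ would be a direct summand of $E$.
\end{proof}

\begin{rem}\label{rem:factor}
The condition on phases holds if $E$ and $G$ lie in a common heart, for instance
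if both are sheaves. The same argument shows that $\Hom(G,G')=0$ for point sheaves
with $\la G,G'\ra>0$.
\end{rem}

\section{Obstructions and examples}\label{sect:counter}

\subsection{Maps to semi-homogeneous sheaves}

\begin{lem}\label{lem:h0}
Let $Q\neq0$ be a good sheaf without $0$-dimensional subsheaves. Then
$h^0(Q\otimes P)\geq\rk Q+2$ for general $P$.
\end{lem}

\begin{proof}
Otherwise some twist of $Q$ is a quotient of $\cO_X^{\oplus(\rk Q+1)}$.
The kernel $N$ is reflexive of rank one, so it is a negative line bundle.
Since $H^0(P)=H^1(N\otimes P)=0$ for general $P$, a general twist of $Q$ has no
sections. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:good}
If $E$ is good and $G$ is a point sheaf with $\Hom(E,G)\neq0$, then $G$ is good.
\end{lem}

\begin{proof}
Let $G'\subset G$ be the sum of the images of all maps from translates of $E$.
It is a finite sum, so $G'$ is good. Suppose that $\rk G>0$.
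For every $x$ there is $P$ with $t_x^*G\cong G\otimes P$, and then
$t_x^*G'\cong G'\otimes P$. Hence $G'$ is locally free, and taking determinants
gives $c_1(G')/\rk G'=c_1(G)/\rk G$. As $G$ is $\mu$-stable, $G'=G$.
If $G$ is supported on an elliptic curve, we argue in the same way on that curve.
The sheaves $\C_x$ are good.
\end{proof}

For $w=s+\eta+b\varrho_X$ we set $p(w):=((\eta,H)/s,\;b/s)$ if $s>0$, and
$p(w):=(\infty,\;b/(\eta,H))$ if $s=0$ and $(\eta,H)>0$.
We order these pairs lexicographically.

\begin{defn}\label{defn:arrow}
\begin{enumerate}
\item A vector $s+\eta+b\varrho_X\in\cI$ is \emph{deficient} if $b\leq s+1$.
\item For $w\in\cI$ we write $v\to w$ if $p(v)\leq p(w)$ and one of the following
holds:
\begin{enumerate}
\item[(i)] $\la v,w\ra\leq0$;
\item[(ii)] $n>0$ and $\la v,w\ra=1$;
\item[(iii)] $n>0$ and $(v-w)/n$ is an integral isotropic vector.
\end{enumerate}
For $w_1,w\in\cI$ we likewise write $w_1\to w$ if $p(w_1)\leq p(w)$ and
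$\la w_1,w\ra\leq0$. In particular $w\to w$.
\end{enumerate}
\end{defn}

By Lemma \ref{lem:h0}, a point sheaf with deficient vector is not good.

\begin{lem}\label{lem:arrow}
Let $E$ be a generic member of $M$ or a point sheaf with $v(E)\in\cI$, and let $G$
be a point sheaf with $w=v(G)\in\cI$.
\begin{enumerate}
\item If $v(E)\to w$, then $\Hom(E,G')\neq0$ for some translate $G'$ of $G$.
\item If $\Hom(E,G)\neq0$, then there is a point sheaf $B$ with $v(E)\to v(B)$ and
$\Hom(B,G)\neq0$. If $E$ is a point sheaf, we can take $B=G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $v(E)\neq w$. By stability,
$\Ext^2(E,G')=\Hom(G',E)^\vee=0$ for all translates $G'$.
Suppose that $\Hom(E,G')=0$ for all $G'$.
Lemma \ref{lem:FM} excludes (i) and (ii).

In case (iii) we have $v=w+nw_0$ with $w_0$ isotropic and $\la w,w_0\ra=1$.
So $V=\Phi_G(E)[-1]$ is an untwisted vector bundle on $Y$. After tensoring with a
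line bundle, $v(V)=n-\varrho_Y$.
Proposition \ref{prop:wall} applies to $V$ through $\Phi_G$.
A wall triangle has $n+1$ summands, so they cannot all have positive rank.
Hence the Harder-Narasimhan filtration of the sheaf $V$ with respect to a
polarization $H'$ is trivial.
Then $V[1]$ is $\sigma_{0,H'}$-semi-stable of phase $1$.
It is not stable by Corollary \ref{cor:FM}, since $\la V,\cO_Y\ra=1$.
So $V[1]$ has a wall triangle in phase $1$, and by the same count of ranks some
summand is a sheaf $\C_y$. But $\Hom(\C_y,V[1])=\Hom(V[1],\C_y)=0$, as $V$ is
locally free. This is a contradiction.

(2) Stability gives $p(v(E))\leq p(w)$. If $\la E,G\ra\leq0$, we take $B=G$.
By Remark \ref{rem:factor} this is always the case if $E$ is a point sheaf.
Otherwise Lemma \ref{lem:factor} gives a wall triangle with
$\Hom(B_j,G)\neq0$ for some $j$. Since also $\Hom(E,B_j)\neq0$, the object $B_j$
is a sheaf, $v(B_j)\in\cI$ and $p(v)\leq p(v(B_j))$.
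It satisfies (ii) or (iii).
\end{proof}

Lemmas \ref{lem:good} and \ref{lem:arrow} (1) give the first obstruction.

\begin{prop}\label{prop:chain}
If $v\to w_1\to w$ with $w$ deficient, then the general member of $M$ is not
globally generated.
\end{prop}

\begin{rem}
Let $\NS(X)=\Z H$ and $(H^2)=4$. The vector $w=1+H+2\varrho_X$ is deficient.
For $v=k(6+5H+8\varrho_X)$ we have $\la v^2\ra=4k^2$ and $\la v,w\ra=0$, so
$v\to w$. Thus global generation can fail with $a-r=2k$ arbitrarily large.
\end{rem}

\subsection{The number of sections}

\begin{prop}\label{prop:nec}
If the general member $E$ of $M$ is globally generated, then $\xi$ is ample,
$H^1(E)=H^2(E)=0$ and $a\geq r+2$.
\end{prop}

\begin{proof}
Let $E$ be generic, hence good. A general twist of $\det E$ has a section, so
$\xi$ is ample. Thus $H^2(E\otimes P)=0$ for all $P$.
By Lemma \ref{lem:h0} it suffices to show that $H^1(E\otimes P)=0$ for general $P$.
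For $n=0$ this follows from \ref{subsect:sh}. For $n>0$ we argue as in \cite{CNY}.

Suppose that $H^1(E\otimes P)\ne0$ for all $P$, and let $\Phi$ be the transform
given by the Poincar\'e bundle. Then $\Phi(E)$ has two cohomology sheaves
$\Phi^0(E)$ and $\Phi^1(E)$, both of positive rank.
They lie in the heart of $\sigma_{-mH',H'}$ for an ample $H'$ on $\widehat X$ and
$m\gg0$. By Proposition \ref{prop:wall}, the triangle
$\Phi^0(E)\to\Phi(E)\to\Phi^1(E)[-1]$ is therefore the image of a wall triangle
for $E$. Hence $H^0(A_i\otimes P)\neq0$ and $H^1(B_j\otimes P)\neq0$ for all $P$.

As $\Hom(E,B_j)\neq0$, we have $B_j=N$ or $B_j=N[1]$ for a point sheaf $N$.
In the first case $N$ is not good, contrary to Lemma \ref{lem:good}.
In the second case $N$ is a bundle with $-c_1(N)$ ample.
The non-zero maps $N\to A_i\to E$ show that $A_i$ is a sheaf of positive rank.
Then \eqref{eq:chi} gives $\la A_i,B_j\ra=\chi(N,A_i)\geq2$, a contradiction.
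\end{proof}

\subsection{A series with $\la v^2\ra=2$}

\begin{prop}\label{prop:series}
If $v$ is as in \eqref{eq:series}, then the general member of $M$ is not globally
generated.
\end{prop}

\begin{proof}
We have $v=u+kw$ with $w=s+\eta+s\varrho_X$, and $\la v^2\ra=2$.
Enlarging $k$, we may assume that $w$ is primitive.
Suppose that the general $E$ is globally generated. By Proposition \ref{prop:nec},
$\eta$ is ample and $E$ has no higher cohomology.
These conditions together are open, and simple sheaves deform along every
deformation of $(X,\eta)$ \cite[Thm.~1.17]{Mu2}.
So we get a simple sheaf with the same properties on a surface with
$\NS(X)=\Z L$, $L$ ample. We now work on this surface.

Every simple sheaf $E$ with vector $v$ is stable. Otherwise, as $v$ is primitive,
there is an exact sequence $0\to E_1\to E\to E_2\to0$ with $E_i\ne0$ and
$\Hom(E_1,E_2)=0$. By \cite[Cor.~2.8]{Mu3} we have
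$\sum_i\dim\Ext^1(E_i,E_i)\leq4$, and each term is at least $2$
\cite[Lem.~15.1]{Br}. So $\la E_i,E_i\ra\leq0$.
In Picard number one, the vectors of sheaves with non-positive square lie in a
convex cone on which the form is non-positive. This contradicts $\la v^2\ra=2$.

The moduli space of stable sheaves with vector $v$ is irreducible of dimension
$4$ \cite{Y1}. To get a contradiction it is therefore enough to construct a
$4$-dimensional family of simple sheaves $E$ with vector $v$ such that
$\Hom(E,F_x)\neq0$ for some $x$.

Since $w$ is primitive and isotropic, $\eta=L$ and $(L^2)=2s^2$.
Let $G$ be a point sheaf with vector $w$. By \cite[Thm.~A (1)]{Ro}, the
cohomological rank functions of $I_x$ vanish at $L/s$. This means that
$H^*(G'\otimes I_x)=0$ for a general translate $G'$ of $G$ (see \cite{AP}).
For every $G'$, the group $\Hom(F_x,G'[1+i])=H^i(G'\otimes I_x)$ vanishes for
$i\neq0,1$. Hence $\mathcal N:=\Phi_{G[1]}(F_x)$ is a twisted sheaf of pure
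dimension one on $Y$. Its support $\Theta_x$ has $(\Theta_x^2)=\la u^2\ra=2$, and
$\rho(Y)=1$. So $\Theta_x$ is a smooth curve of genus $2$, and $\mathcal N$ is a
line bundle on it.

For distinct $y_1,\dots,y_k\in\Theta_x$ we set
$E:=\Phi_{G[1]}^{-1}(\mathcal N(-\sum y_i))$.
This object is simple and fits in a triangle
\[
E\to F_x\to\bigoplus_{i=1}^kG_i[1]\to E[1],
\]
where the $G_i$ are translates of $G$. The induced maps $\cO_X\to G_i$ are non-zero,
because $\Ext^1(\C_x,G_i)=0$. Therefore $E$ is a sheaf with vector $v$, and
$\Hom(E,F_x)\neq0$.
As $k\geq2$, the line bundles $\mathcal N(-\sum y_i)$ form a $2$-dimensional
family. As $L$ is ample, the translations of $X$ act on $Y$ through an isogeny, so
$\Theta_x$ also moves in a $2$-dimensional family. This is the required family.
\end{proof}

\begin{rem}
On a principally polarized surface $(X,\Theta)$, the case $s=1$, $k=2$ is the sheaf
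$I_z(2\Theta)$, which has a base point because $|2\Theta|$ factors through the
Kummer surface. The case $s=1$, $k=3$ is $v=2+3\Theta+4\varrho_X$.
\end{rem}

\section{Global generation}\label{sect:gg}

\subsection{Basic lemmas}

\begin{lem}\label{lem:point}
If a point sheaf $G$ is not good, then $v(G)\to w$ for some deficient $w$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:arrow} it suffices to find a non-zero map from $G$ to a point
sheaf with deficient vector. Let $v(G)=s+\eta+b\varrho_X$. We may assume that
$b\geq s+2$. If $\eta$ is not nef, then $s>0$ and $-\eta$ is ample, so $G$ maps to
$\cO_X$.

Assume that $\eta$ is nef, and take a non-zero map $G\to F=F_x\otimes P$.
Both objects lie in the heart of $\sigma_{\epsilon H,H}$ for small $\epsilon>0$,
and $\la F,G\ra=b-s>0$. By Lemma \ref{lem:factor} the map factors through a point
object $A$ with $\la F,A\ra=1$. Since $H^1(G\otimes P^\vee)=0$, the composition
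$G\to A\to F\to\C_x$ is non-zero. Hence $A$ is a sheaf.
It is not $0$-dimensional, as $W(A)\neq\emptyset$, and $\chi(A)-\rk A=1$.
\end{proof}

In the rest of this subsection and in \ref{subsect:path}, $E$ is a generic member
of $M$, and we assume that
\begin{equation}
n>0,\qquad(\xi,H)>0,\qquad c:=a-r=\la u,v\ra\geq2 .
\end{equation}
Then $(\xi^2)=2n+2ra>0$, so $\xi$ is ample. We consider the following condition.
\begin{itemize}
\item[$(*)$] No point object $G$ satisfies both $\Hom(E,G)\neq0$ and
$\Hom(G,F)\neq0$ for some $F\in X\times\widehat X$.
\end{itemize}
Since $F$ runs over all translates, $(*)$ is unchanged if $G$ is replaced by a
translate in one of the two groups.

\begin{lem}\label{lem:star}
If there is no chain $v\to w_1\to w$ with $w$ deficient, then $(*)$ holds.
\end{lem}

\begin{proof}
Every point sheaf $G$ with $\Hom(E,G)\neq0$ is good. Indeed, otherwise the sheaf
$B$ of Lemma \ref{lem:arrow} (2) is not good by Lemma \ref{lem:good}, and
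Lemma \ref{lem:point} gives a chain.

Suppose that $G$ violates $(*)$. By the above, $G$ is not a sheaf.
As $F$ has cohomology in degrees $-1$ and $0$, we get $G=N[1]$ with $N$ negative.
By \eqref{eq:chi}, $\la E,G\ra=\chi(N,E)>0$. Both $E$ and $G$ lie in the heart of
$\sigma_{\epsilon H,H}$ for small $\epsilon>0$.
Lemma \ref{lem:factor} gives a wall triangle for $E$ with $\Hom(B_j,N[1])\neq0$ for
some $j$. If $B_j$ were a sheaf, it would be good, and $\Ext^1(B_j,N)=0$.
Hence $B_j=N_j[1]$ with $N_j$ negative.
The non-zero maps $N_j\to A_i\to E$ show that the $A_i$ are sheaves of positive
rank, and we have an exact sequence
\[
0\to\bigoplus_{j=1}^{l'}N_j\to\bigoplus_{i=1}^{l}A_i\to E\to0,
\qquad\{l,l'\}=\{1,n\}.
\]
For general $P$ we have $H^0(E\otimes P)\neq0$ and $H^1(N_j\otimes P)=0$.
So $c_1(A_i)$ is nef and $\chi(A_i)>0$.
Now $\chi(N_j,A_i)=1$ and \eqref{eq:chi} give $\chi(A_i)=\rk N_j=1$.
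Thus $l\geq a\geq3$ and $l'=1$. Then $r\geq l-1\geq a-1$, a contradiction.
\end{proof}

Assume $(*)$, and let $f:E\to F$ be non-zero. For any wall triangles $A\to E\to B$
and $A'\to F\to B'$, the map $f$ factors neither through $B$ nor through $A'$.
In other words,
\begin{equation}\label{eq:nonzero}
\text{the compositions $A\to E\to F$ and $E\to F\to B'$ are non-zero.}
\end{equation}

\begin{lem}\label{lem:two}
Assume $(*)$ and $\dim W(E)\geq2$, and let $F\in W(E)$.
For any wall triangles $A\to E\to B$ and $A'\to F\to B'$, we have
$\phi_\sigma(A)<\phi_\sigma(B')$ for all $\sigma$.
\end{lem}

\begin{proof}
Suppose that $\phi_\sigma(A)\geq\phi_\sigma(B')$.
We apply $\Phi_{B'}$, which is untwisted, and keep the same names for the images.
Then $B'=\C_y$, and $A'[-1]$ is a line bundle. After tensoring we may assume that
$A'=\cO_Y[1]$, so that $F=F_y$.

Write $A_i=N_i[m]$ with $N_i$ a point sheaf. We have $\Hom(A_i,\C_z[m])\neq0$ for
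some $z$. By the inequality of phases, $m\geq0$, and $m=0$ only if
$A_i\cong\C_z$. By \eqref{eq:nonzero}, $\Hom(A_i,F_y)\neq0$ for some $i$.
Hence $m=1$ and the $N_i$ are negative.
In particular $\Hom(A,\C_z)=0$ for all $z$, so $\Hom(B,\C_y)\neq0$ by
\eqref{eq:nonzero}. Since also $\Hom(B_j,N_i[2])\neq0$, the $B_j$ are sheaves.
They are good by $(*)$, and $\chi(N_i,B_j)=1$.
If their support had positive dimension, Lemma \ref{lem:h0} and \eqref{eq:chi}
would give $\chi(N_i,B_j)\geq2$.
Therefore $B=\cO_T$ for a finite set $T\subset Y$, and the $N_i$ are line bundles.

For $T'\subset T$ let $E_{T'}$ be the induced extension of $\cO_{T'}$ by $A$.
For $P\in\widehat Y$, the group $\Hom(E_{T'},P[1])$ consists of the elements of
$\bigoplus_iH^0(N_i^\vee\otimes P)$ which annihilate the extension class. Hence
\begin{equation}\label{eq:incl}
\bigoplus_iH^0(N_i^\vee\otimes P\otimes I_{T'})\subset\Hom(E_{T'},P[1]).
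\end{equation}
Equality holds if $T'\neq T$, because then either $T'=\emptyset$ or $A$ has only one
summand.

Let $f:E\to F_z\otimes P$ be any non-zero map. Its composition with the map to
$\C_z$ is non-zero and factors through $B$, so $z\in T$.
The restriction of $f$ to $E_{T\setminus\{z\}}$ lifts to $P[1]$, and it is non-zero
because $W(\C_z)=\emptyset$.
Thus $H^0(N_i^\vee\otimes P\otimes I_{T\setminus\{z\}})\neq0$ for some $i$.
As $\dim W(E)\geq2$, there is one pair $(z,i)$ for which this holds for all $P$.
So the effective divisors of class $-c_1(N_i)$ containing $T\setminus\{z\}$ form a
complete family of positive dimension. They cover $Y$, so one of them contains
$T$. By \eqref{eq:incl}, $\Hom(E,P[1])\neq0$ for some $P$. This contradicts $(*)$.
\end{proof}

\subsection{The dimension of $W(E)$}\label{subsect:path}

\begin{prop}\label{prop:key}
If $(*)$ holds and $\dim W(E)\geq2$, then $v$ is as in \eqref{eq:series}.
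\end{prop}

\begin{proof}
Choose $F\in W(E)$ of transcendence degree at least $2$ over a field of definition
of $E$, and a non-zero map $f:E\to F$.
The closure of $(E,F)$ over $K$ has codimension at most $2$ in the symplectic variety
$M\times X\times\widehat X$ of dimension $2n+6$. Hence
\begin{equation}\label{eq:lower}
\rk(\omega(E)-\omega(F))\geq2n+2 .
\end{equation}

We first construct a path of stability conditions.
Take $\beta=\xi/r$ and $\tau>0$ with $\tau^2(H^2)=2n/r^2$.
After multiplication by $r$, the central charge of $\sigma_{\beta,\tau H}$ is
$\la v,\cdot\,\ra+\sqrt{-1}\la h_0,\cdot\,\ra$ with $h_0\in v^\perp$.
Here $E$ is semi-stable of phase $0$. By \eqref{eq:F}, $F$ lies in the heart and
$0<\phi(F)<1/2$.
By Proposition \ref{prop:wall}, a small change of $h_0$ in $v^\perp$ makes $E$
stable. We call the result $\sigma_0$, and set
\[
\delta:=4n-c^2,\qquad h_1:=u-\frac{c}{2n}v,\qquad h_t:=(1-t)h_0+th_1 .
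\]
Then $h_1\in v^\perp$, $\la h_1^2\ra=\delta/2n$ and
$\lambda:=\la h_0,h_1\ra=\la h_0,u\ra>0$.
Let $J=[0,1]$ if $\delta>0$, and $J=[0,1)$ if $\delta=0$.
If $\delta<0$, let $J=[0,t_0]$, where $t_0<1$ is the zero of $\la h_t,u\ra$.
For $t\in J$ we have
\[
\la h_t^2\ra=(1-t)\la h_t,h_0\ra+t\la h_t,u\ra>0 .
\]
So we get a path $\sigma_t$, $t\in J$, with central charge
$\la v,\cdot\,\ra+\sqrt{-1}\la h_t,\cdot\,\ra$.
Along it $\phi(E)=0$ and $0\leq\phi(F)<1/2$.

\begin{claim}\label{claim:stable}
$E$ and $F$ are $\sigma_t$-stable for all $t\in J$.
\end{claim}

Proof of Claim \ref{claim:stable}:
Suppose that $E$ first ceases to be stable at $t>0$. There it has a wall triangle
with $\la h_t,v(A_i)\ra=0$. As $E$ is $\sigma_0$-stable, $\la h_0,v(A_i)\ra<0$.
Hence $\la h_1,v(A_i)\ra>0$. Since $\la E,A_i\ra>0$, we get $\la F,A_i\ra>0$.
By \eqref{eq:nonzero} and Lemma \ref{lem:factor} applied to $F$, there is a wall
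triangle $A'\to F\to B'$ with $\phi(A)\geq\phi(B')$ somewhere.
This contradicts Lemma \ref{lem:two}.

Suppose next that $F$ is not $\sigma_t$-stable. It has a wall triangle with
$\phi(B')\leq\phi(F)<1/2$. By \eqref{eq:nonzero}, $\Hom(E,B')\neq0$, so
$\phi(B')\geq0$. Thus $\la E,B'\ra>0$. Lemma \ref{lem:factor} gives a wall triangle
for $E$ with $\phi(A)\geq\phi(B')$ somewhere, which again contradicts
Lemma \ref{lem:two}. This proves the claim.

If $\delta<0$, then $E$ and $F$ are stable of the same phase at $t_0$. So $f$ is an
isomorphism, which is impossible since $\rk F=-1$. Two cases remain.

\medskip
(I) Assume that $\delta=0$. Then $c=2m$, $n=m^2$ and $h_1=u-v/m$ for an integer
$m\geq1$. Let $R$, $Q$, $C$ be the kernel, image and cokernel of $f$ in the abelian
category of objects with $\sigma_t$-phases in $(-1/2,1/2]$.
Their phases lie in $(-1/2,0]$, $[0,\phi(F)]$ and $[\phi(F),1/2]$ respectively.
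Let $g$ be the vector of a stable factor of one of them, and set
$d(g):=\la v,g\ra$. Then
\[
0\leq d(g)\leq2n,\qquad|\la h_t,g\ra|\leq\la h_t,u\ra=(1-t)\lambda .
\]
Set $q_i:=\la h_i,g\ra$ for $i=0,1$. The second inequality gives
$q_0q_1\leq\lambda|q_1|-tq_1^2/(1-t)$.
The orthogonal complement of $v,h_0,h_1$ is negative definite, so
\begin{equation}\label{eq:parabolic}
0\leq\la g^2\ra\leq\frac{d(g)^2}{2n}+\frac{2q_0q_1}{\lambda}
-\frac{\la h_0^2\ra q_1^2}{\lambda^2}
\leq2n+2|q_1|-\frac{2tq_1^2}{(1-t)\lambda}.
\end{equation}
We have $q_1\in\frac1m\Z$. If we choose $t$ close enough to $1$, then
\eqref{eq:parabolic} forces $q_1=0$ for all such $g$. Hence
\[
d(g)=m\la u,g\ra,\qquad\la g^2\ra\leq d(g)^2/2n .
\]
The stable factors of $R$ and $Q$ have $d(g)>0$, and these numbers add up to $2n$.

Suppose that $m\geq2$. Since $d(v(Q))\leq2m<2n$, both $R$ and $Q$ are non-zero.
Their factors then satisfy $m\leq d(g)\leq2n-m$, so
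$d(g)-\la g^2\ra\geq m-1/2>1$. Thus $\la g^2\ra+2\leq d(g)$.
By \eqref{eq:rank} we get $\rk\omega(E)\leq2n$, a contradiction.

Hence $m=1$, $n=1$ and $c=2$. If $d(v(Q))=1$, then $Q$ is stable with isotropic
vector, contrary to $(*)$. So $d(v(Q))=2$ and $R=0$.
Then $C$ is semi-stable of phase $1/2$ with isotropic vector $u-v$.
By \eqref{eq:lower}, $\rk\omega(C)\geq4$, so $C$ is not stable.
Its stable factors all have the same vector. Therefore
$v-u=(r+1)+\xi+(r+1)\varrho_X$ is isotropic and not primitive, which is
\eqref{eq:series}.

\medskip
(II) Assume that $\delta>0$. We shall get a contradiction at $\sigma_1$.
The kernel of its central charge is the orthogonal complement of the positive
definite plane spanned by $u$ and $v$. Define $G$ by the triangle
\[
F[-1]\to G\to E\overset{f}{\to}F .
\]
By \eqref{eq:lower}, $\rk\omega(G)\geq2n+2$.
Since $0<\la G,G\ra=2n-2c+2\leq 2n-2$, Lemma \ref{lem:rank} shows that $G$ is not
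semi-stable.

Let $v_i$ be the vectors of the stable factors of $G$.
Their phases lie in $[\phi(F)-1,0]$.
A stable subobject of phase $0$ would map isomorphically to $E$ and split the
triangle. In the same way no factor has phase $\phi(F)-1$.
So the orthogonal projection of $v_i$ to the plane is
\[
\beta_iv-\alpha_iu,\qquad 0<\alpha_i,\beta_i<1,\qquad
\sum_i\alpha_i=\sum_i\beta_i=1 .
\]
We set $d_i:=\la v,v_i\ra$ and $e_i:=\la u,v_i\ra=c\beta_i-2\alpha_i$. Then
\begin{equation}\label{eq:sums}
\sum_id_i=2n-c,\qquad\sum_ie_i=c-2,\qquad \beta_i\delta=2d_i-ce_i .
\end{equation}
The square of $v_i$ is at most that of its projection. This gives
\begin{equation}\label{eq:square}
\la v_i^2\ra\leq\beta_id_i-\alpha_ie_i
=d_i-\frac{\beta_i(1-\beta_i)\delta+e_i(c-e_i)}{2}.
\end{equation}
The sum of the negative $e_i$ is greater than $-2$.
So at most one $e_i$ is negative, it equals $-1$, and all $e_i$ are at most $c-1$.

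\begin{claim}\label{claim:cost}
If $e_i>0$, then $\la v_i^2\ra+2\leq d_i$. If $e_i=-1$, then
$\la v_i^2\ra+2\leq d_i+c$.
\end{claim}

Proof of Claim \ref{claim:cost}:
Let $e_i>0$. By \eqref{eq:square}, $d_i-\la v_i^2\ra>(c-1)/2$.
If this integer is $1$, then $c=2$, $e_i=1$ and $d_i$ is odd.
In that case $\beta_i\delta/2=d_i-1$ and $(1-\beta_i)\delta/2=2n-1-d_i$ are positive
even integers. So $\beta_i(1-\beta_i)\delta/2\geq1$, contrary to \eqref{eq:square}.

Let $e_i=-1$. If $\la v_i^2\ra>0$, then $2\leq\la v_i^2\ra\leq\beta_id_i+\alpha_i$.
So $d_i>0$ and $\la v_i^2\ra\leq d_i$, which suffices.
If $\la v_i^2\ra=0$, then $q:=v_i+u$ is isotropic and $\la u,q\ra=1$.
Its projection is $\beta_iv+(1-\alpha_i)u$. Hence there is a point object $Q$ with
$v(Q)=q$ and $0<\phi(Q)<\phi(F)$.
By Corollary \ref{cor:FM}, a translate of $Q$ maps to $F$.
By $(*)$, $E$ maps to no translate of $Q$. Corollary \ref{cor:FM} now gives
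$2\leq\la v,q\ra=d_i+c$. This proves the claim.

The factors with $e_i=0$, if there are any, have the same phase.
So they form one Harder-Narasimhan factor $G^0\neq G$.
Let $d^0:=\la E,G^0\ra$. As in \eqref{eq:square}, $\la G^0,G^0\ra<d^0$.
If $\la G^0,G^0\ra>0$, then $\rk\omega(G^0)\leq d^0+1$ by Lemma \ref{lem:rank}.
Otherwise $G^0$ has $m$ factors with the same isotropic vector $w$, and
$\rk\omega(G^0)\leq2m\leq d^0$ unless $\la v,w\ra=1$.
Outside this last case, Claim \ref{claim:cost} and \eqref{eq:sums} give
\[
\rk\omega(G)\leq(2n-c)+c+1=2n+1,
\]
a contradiction.

It remains to treat the case where $G^0$ has $m$ factors with isotropic vector $w$,
$\la v,w\ra=1$ and $\la u,w\ra=0$.
Let $v_1,\dots,v_l$ be the vectors of the other factors, so that $e_i\neq0$.
Set $k_i:=\la w,v_i\ra$ and $p_i:=\beta_i\delta$.
By \eqref{eq:sums}, the $p_i$ are positive integers with $\sum_ip_i=\delta-2m$.
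Also $\sum_ik_i=1$.
The vectors $v-cu/2$ and $w$ span a hyperbolic plane orthogonal to $u$, so the
orthogonal complement of $u,v,w$ is negative definite.
Projecting to the span of $u,v,w$, we get
\[
\la v_i^2\ra\leq e_i^2/2+k_i(p_i-k_i\delta/2).
\]
The last term is at most $0$ if $k_i\leq0$, and at most $p_i-\delta/2$ if
$k_i\geq1$. Number the factors so that $k_1\geq1$ and $p_1$ is maximal among the
$p_i$ with $k_i\geq1$. Then the last term is at most $0$ for all $i\geq2$.
Put $e:=\sum_i|e_i|$, which is $c-2$ or $c$. We obtain
\begin{equation}\label{eq:last}
\begin{split}
\rk\omega(G)&\leq2m+2l+\frac12\sum_ie_i^2+p_1-\frac\delta2\\
&=2n+2-\frac{c^2-e^2}{2}-\Big(\sum_{i<j}|e_ie_j|-(l-1)\Big)
-\sum_{i\geq2}(p_i-1).
\end{split}
\end{equation}
The three subtracted terms are non-negative, so by \eqref{eq:lower} they all vanish.
The first gives $e=c$, so some $e_i$ is $-1$ and $l\geq2$.
The second gives $l=2$ and $|e_1|=|e_2|=1$, so $c=2$.
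The third gives $p_2=1$. But $p_2=2d_2-2e_2$ is even.
This contradiction completes the proof.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:main}
Let $X$ be an abelian surface, $H$ an ample divisor, and $v=r+\xi+a\varrho_X$ a
Mukai vector with $r>0$. Let $M$ be an irreducible component of the moduli space of
$H$-stable sheaves with vector $v$. The general $E\in M$ is globally generated if
and only if the following three conditions hold.
\begin{enumerate}
\item $(\xi,H)>0$ and $a\geq r+2$.
\item There are no $w_1,w\in\cI$ with $v\to w_1\to w$ and $w$ deficient
\textup{(}Definition \ref{defn:arrow}\textup{)}.
\item $v$ is not of the form \eqref{eq:series}.
\end{enumerate}
In this case $H^1(E\otimes P)=0$ for all $P\in\widehat X$, and the set of pairs
$(x,P)$ such that $E\otimes P$ is not generated at $x$ has dimension at most $1$.
\end{thm}

\begin{proof}
The conditions are necessary by Propositions \ref{prop:nec}, \ref{prop:chain} and
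\ref{prop:series}. Assume that they hold, and let $E$ be generic.
If $n=0$, then $E$ is a point sheaf. It is good by Lemma \ref{lem:point}, so
$W(E)=\emptyset$.
If $n>0$, then $\dim W(E)\leq1$ by Lemma \ref{lem:star} and
Proposition \ref{prop:key}. Hence $E$ is good.
By semi-continuity, $\dim W(E)\leq1$ for the general member of $M$.
Finally, $H^1(E\otimes P^\vee)\neq0$ would give $X\times\{P\}\subset W(E)$.
\end{proof}

\subsection{The case of Picard number one}

\begin{cor}\label{cor:rank1}
Assume that $\NS(X)=\Z H$ and $(H^2)=2d$. Let $v=r+mH+a\varrho_X$ with $r>0$, and
$n=dm^2-ra$. The general $E\in M$ is globally generated if and only if $m>0$,
$a\geq r+2$, and neither of the following holds.
\begin{enumerate}
\item $n=1$, $a=r+2$ and $\gcd(r+1,m)>1$.
\item There are positive integers $s,y$ with
\[
s(s+1)=dy^2,\qquad y/s\geq m/r,\qquad 2dmy-r(s+1)-sa\leq\min\{n,1\}.
\]
\end{enumerate}
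\end{cor}

\begin{proof}
Assume that $m>0$ and $a\geq r+2$. Case (1) is \eqref{eq:series}.
In case (2), $w=s+yH+(s+1)\varrho_X$ is deficient and $v\to w$.
It remains to show that a chain $v\to w_1\to w$ with $w$ deficient implies (2).

All vectors in $\cI$ have positive rank. We write $\mu(s+yH+b\varrho_X):=y/s$ and
$\mu(\varrho_X):=\infty$. For $w'\in\cI$ of rank $s'$ we have
\begin{equation}\label{eq:parabola}
\la v,w'\ra=rs'\big(n/r^2-d(\mu(w')-\mu(v))^2\big).
\end{equation}
Since $\mu(w)\geq\mu(w_1)\geq\mu(v)$ and $d\mu(v)^2\geq a/r>1$, we get
$w=s+yH+(s+1)\varrho_X$ with $s(s+1)=dy^2$.
If $\la v,w_1\ra\leq0$, then $\la v,w\ra\leq0$ by \eqref{eq:parabola}, and (2) holds.

Otherwise $n>0$ and $v=l_1w_1-l_2w_2$, where $\{l_1,l_2\}=\{1,n\}$, $w_2$ is
isotropic and $\la w_1,w_2\ra=-1$. Then $w_2\in\cI\cup\{\varrho_X\}$,
$\mu(w_2)>\mu(w_1)$ and $\la v,w_2\ra<0$.
If $\mu(w_2)\leq\mu(w)$, we again conclude by \eqref{eq:parabola}.
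So let $\mu(w_2)>\mu(w)$, and put $w_0:=(s+1)+yH+s\varrho_X$. Then
$\la w_0,w\ra=-1$ and
\[
\mu(w_0)<\mu(w_1)\leq\mu(w)<\mu(w_2).
\]
For $w',w''\in\cI$ of ranks $s',s''$ we have
$\sqrt{-\la w',w''\ra}=\sqrt{ds's''}\,|\mu(w')-\mu(w'')|$.
So Ptolemy's identity, which also holds for $w_2=\varrho_X$, reads
\[
1=\sqrt{\la w_0,w\ra\la w_1,w_2\ra}
=\sqrt{\la w_0,w_1\ra\la w,w_2\ra}+\sqrt{\la w_0,w_2\ra\la w_1,w\ra}.
\]
The first term on the right is at least $1$, so $w_1=w$.
Since $\mu(w_2)>\mu(w)$, we have $\la u,w_2\ra>0$, and thus $2\leq a-r<l_1$.
Hence $l_2=1$ and $\la v,w\ra=1$, so (2) holds.
\end{proof}

\begin{rem}
The first condition in (2) is the Pell equation $(2s+1)^2-4dy^2=1$, which also
appears in \cite{Ro} and \cite{I}. It has no positive solution if $d$ is a square.
The second condition gives $(s+1)/s\geq a/r$, so only the solutions with
$s\leq r/(a-r)$ have to be tested.
\end{rem}

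\end{document}
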